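\documentclass[leqno]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\C{{\mathbf C}}
\def\R{{\mathbf R}}
\def\Z{{\mathbf Z}}
\def\H{{\mathcal H}}
\def\le{\leqslant}
\def\ge{\geqslant}
\def\d{{\partial}}
\def\eps{\varepsilon}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}
\numberwithin{equation}{section}

\begin{document}

\title[Collapse for the Zakharov system]{Collapse for the
three-dimensional Zakharov system without symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
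We consider the Zakharov system on $\R^3$, in the energy space. We
prove that every solution with negative energy either blows up in
finite time or is unbounded, with a logarithmic lower bound on its
growth. The same holds for every solution below the ground state which
starts outside the potential well. This removes the radial assumption
from theorems of Merle and of Guo, Nakanishi and Wang, and no spatial
decay is required in exchange. The proof rests on an anisotropic
Morawetz estimate, whose weight is adapted to the plane orthogonal to
the local momentum.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Motivation}

Langmuir oscillations in a plasma are modelled by the Zakharov system
\begin{equation}\label{eq:Z}
\left\{
\begin{aligned}
&i\d_t u+\Delta u=nu,\\
&\d_t n+\diver v=0,\\
&\d_t v+\nabla\left(n+|u|^2\right)=0,
\end{aligned}
\right.
\qquad (t,z)\in\R\times\R^3 .
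\end{equation}
Eliminating $v$ gives the usual form $\d_t^2n-\Delta n=\Delta|u|^2$ of
the acoustic equation. We work in the energy space
\[
\H=\left\{U=(u,n,v)\in H^1(\R^3;\C)\times L^2(\R^3;\R)\times
L^2(\R^3;\R^3)\ ;\ \curl v=0\right\},
\]
on which the mass and the energy are defined by
\[
M=\int_{\R^3}|u|^2,\qquad
E=\int_{\R^3}\left(|\nabla u|^2+n|u|^2+\frac{n^2+|v|^2}{2}\right).
\]
Zakharov \cite{Za72} predicted that strong fields collapse. For the
focusing cubic Schr\"odinger equation, which is obtained by setting
$n=-|u|^2$, negative energy is a classical criterion for collapse.
For \eqref{eq:Z}, Merle \cite{Me96} proved that a \emph{radial}
solution with negative energy blows up in finite or infinite time. To
our knowledge, it has remained open whether this holds without
symmetry. In this paper we show that it does, and that the conclusion
extends up to the energy of the ground state.

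\subsection{A quick review on collapse for the Zakharov system}

Let $Q\in H^1(\R^3)$ be the positive radial solution to
$-\Delta Q+Q=Q^3$, and set $M_Q=\|Q\|_{L^2}^2$. The Pohozaev
identities read
\[
\|\nabla Q\|_{L^2}^2=3M_Q,\qquad \|Q\|_{L^4}^4=4M_Q .
\]
Thus $(e^{it}Q,-Q^2,0)$ is a solution to \eqref{eq:Z} with $M=E=M_Q$.
Below this level, radial solutions are classified as follows.

\begin{theorem}[From \cite{GNW13}; \cite{Me96} if $E<0$]
\label{theo:radial}
Let $U_0=(u_0,n_0,v_0)\in\H$ be radial, with $ME<M_Q^2$.\\
$1.$ If $M\|\nabla u_0\|_{L^2}^2<3M_Q^2$, the solution to \eqref{eq:Z}
is global and scatters.\\
$2.$ If $M\|\nabla u_0\|_{L^2}^2>3M_Q^2$, the solution is unbounded in
$\H$ on its maximal interval of existence.
\end{theorem}

In \cite{GNW13}, the two cases are distinguished by the sign of
$\|\nabla u_0\|_{L^2}^2-\frac34\|u_0\|_{L^4}^4$, which is equivalent.
That analysis has recently been continued above the ground state
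energy in \cite{GN26}. A radial classification in dimension four is
proved in \cite{GN21}. Particular solutions which blow up in finite
time have been constructed in dimension two \cite{GlMe94} and in
dimension four \cite{KrSc24}.

For the cubic Schr\"odinger equation, the analogue of the second point
holds without symmetry \cite{HoRo10,DWZ16}. The proof in \cite{HoRo10}
uses Galilean invariance, and the one in \cite{DWZ16} uses the
positivity of a localized variance. Neither is available for
\eqref{eq:Z}. Indeed, denote the densities of mass, mass flux and
momentum by
\begin{equation}\label{eq:densities}
\rho=|u|^2,\qquad J=2\IM(\bar u\nabla u),\qquad p=\frac12J+nv .
\end{equation}
Merle's virial identity is
\begin{equation}\label{eq:merle}
\frac{d}{dt}\int z\cdot p\,dz=3E-\|\nabla u\|_{L^2}^2-2\|v\|_{L^2}^2 .
\end{equation}
Because of the term $nv$, the quantity $\int z\cdot p$ is not the
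derivative of a positive one. Its decrease would even be compatible
with a bounded solution drifting in the direction opposite to its
momentum. Radial symmetry forbids such a drift.

\subsection{Heuristics}\label{sec:heuristics}

The computations of this subsection are formal, and are not used in
the proofs. If we center \eqref{eq:merle} with respect to the mass
density, we find
\[
\frac{d}{dt}\iint\rho(z')(z-z')\cdot p(z)\,dz\,dz'
=M\left(3E-\|\nabla u\|_{L^2}^2-2\|v\|_{L^2}^2\right)
-\int J\cdot\int p .
\]
The last term has no sign. We remove it with an idea of Antonelli,
Carles and Drumond Silva \cite{ACS15}. They study the nonlinear
Schr\"odinger equation with a potential $V(x)$, and take a Morawetz
weight which depends only on the remaining variables $y$. The force
term then vanishes, and one is left with an estimate on the marginal
of the density in $y$.

In our case, the obstruction comes from the conserved vector $\int p$.
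Choose coordinates $z=(x,y)\in\R\times\R^2$ in which this vector is
parallel to the $x$ axis. Write $p=(p_1,p_\perp)$ and
$v=(v_1,v_\perp)$, and introduce the marginals
\[
R(t,y)=\int_\R\rho(t,x,y)\,dx,\qquad
\Pi(t,y)=\int_\R p_\perp(t,x,y)\,dx .
\]
Since $\int\Pi\,dy=0$, the weight $|y-y'|^2/2$ produces no drift term:
\begin{multline}\label{eq:formal}
\frac{d}{dt}\iint R(y')(y-y')\cdot\Pi(y)\,dy\,dy'\\
=M\left(2E-2\|\d_xu\|_{L^2}^2-2\|v_1\|_{L^2}^2
-\|v_\perp\|_{L^2}^2\right).
\end{multline}
The cubic term has been absorbed exactly into the energy, because
there are two transverse directions. We will see that outside the
potential well, $\|\d_xu\|_{L^2}^2>M_Q^2/M>E$, whatever the direction
of the $x$ axis. So \eqref{eq:formal} rules out a solution made of a
single lump of bounded width.

A general solution may split into radiation and several lumps, each
with its own momentum. We therefore apply \eqref{eq:formal} in every
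window of a given size, and let the transverse plane depend on the
momentum in the window. We also divide by the mass in the window, so
that the local energies add up to $E$.

Several ingredients come from earlier work. A virial identity
orthogonal to the momentum was used by Pausader \cite{Pa10} for the
beam equation. Virial identities in part of the variables were used
for blow-up by Martel \cite{Ma97}. Interaction functionals go back to
\cite{CKSTT04}, and the averaging over windows and scales follows
\cite{CKSTT08,DoMu18}.

\subsection{Main results}

We use the Cauchy theory of \cite{BoCo96,GTV97}, together with the
uniqueness result of \cite{MaNa09}, in the following form.

\begin{proposition}\label{prop:Cauchy}
For all $U_0\in\H$, \eqref{eq:Z} has a unique maximal solution
$U\in C((-T_-,T_+);\H)$ with $U(0)=U_0$. The mass and the energy are
conserved. If $T_+<\infty$, then $\|U(t)\|_\H\to\infty$ as $t\to T_+$.
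On any compact interval $I\subset(-T_-,T_+)$, $U$ is the limit in
$C(I;\H)$ of smooth solutions.
\end{proposition}

Our main result is the following.

\begin{theorem}[Collapse]\label{theo:main}
Let $U_0=(u_0,n_0,v_0)\in\H$. Assume either that $E<0$ or, more
generally, that
\begin{equation}\label{eq:outer}
ME<M_Q^2\quad\text{and}\quad M\|\nabla u_0\|_{L^2}^2>3M_Q^2 .
\end{equation}
Then one of the following holds.
\begin{itemize}
\item \emph{Blow-up.} $T_+<\infty$, and
$\|\nabla u(t)\|_{L^2}\to\infty$ as $t\to T_+$.
\item \emph{Grow-up.} $T_+=\infty$, and there exists $c>0$, depending
only on $M$ and $E$, such that
\[
\sup_{0\le t\le T}\|\nabla u(t)\|_{L^2}\ge c\,(\log T)^{1/30},
\quad\forall T\ge1 .
\]
\end{itemize}
The same alternative holds for negative times.
\end{theorem}

\begin{corollary}\label{cor:dichotomy}
Let $U_0\in\H$ with $ME<M_Q^2$. The solution is global and bounded in
$\H$ if and only if $M\|\nabla u_0\|_{L^2}^2<3M_Q^2$.
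\end{corollary}

\begin{remark}[An open set of collapsing data]
Unlike the set of radial data, the set defined by \eqref{eq:outer} is
open in $\H$. It contains $(\lambda Q,-\lambda^2Q^2,0)$ for all
$\lambda>1$, since then $ME=(3\lambda^4-2\lambda^6)M_Q^2$. The value
$\lambda=1$ gives a bounded solution on the boundary of this set.
\end{remark}

\begin{remark}[Limitations]
As in \cite{Me96,GNW13}, we do not decide which of the two cases
occurs. We do not expect the logarithmic rate to be optimal. We do not
address scattering, that is, the first point of
Theorem~\ref{theo:radial}, for nonradial data.
\end{remark}

Theorem~\ref{theo:main} follows from an estimate which is valid for all
finite energy solutions. To state it, we measure the size of $U$ with
the density
\[
g=|u|^2+|\nabla u|^2+|u|^4+n^2+|v|^2 .
\]
For $f\in H^1(\R^3)$ and $r>0$, we set
\[
D_r(f)=\sup_{z_0\in\R^3}\ \min_{|\omega|=1}\
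\int_{|z-z_0|<r}|\omega\cdot\nabla f(z)|^2\,dz .
\]
So $D_r(f)$ is large when some ball of radius $r$ carries a large
amount of kinetic energy in every direction.

\begin{proposition}[Anisotropic Morawetz estimate]\label{prop:morawetz}
There exists an absolute constant $C$ with the following property. Let
$U\in C([0,T];\H)$ solve \eqref{eq:Z}, and let $\Lambda\ge1$ satisfy
\[
\sup_{0\le t\le T}\int_{\R^3}g(t,z)\,dz\le\Lambda,
\qquad \log T\ge\Lambda^{10}.
\]
Then, with $r=T^{1/6}$,
\begin{equation}\label{eq:morawetz}
\frac1T\int_0^TD_r(u(t))\,dt\le E+C\,
\frac{\Lambda^{5/3}}{(\log T)^{1/6}} .
\end{equation}
\end{proposition}

\begin{remark}[Sharpness]
For the standing wave $(e^{it}Q,-Q^2,0)$, both sides of
\eqref{eq:morawetz} converge to $M_Q$ as $T\to\infty$. This is why the
method reaches the ground state threshold.
\end{remark}

\subsection{Structure of the paper}

Section~\ref{sec:laws} contains the local conservation laws and the
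algebraic identity behind \eqref{eq:formal}. In
Section~\ref{sec:well}, we show that $D_r(u)$ exceeds the energy
outside the potential well. Proposition~\ref{prop:morawetz} is proved
in Section~\ref{sec:morawetz}, and we compare the two bounds in
Section~\ref{sec:collapse}. The letter $C$ denotes absolute constants,
unless a dependence is displayed. For matrices, we write
$(a\otimes b)_{kl}=a_kb_l$ and $A:B=\sum_{k,l}A_{kl}B_{kl}$.

\section{Conservation laws and transverse stress}\label{sec:laws}

In addition to \eqref{eq:densities}, we introduce the energy density
and the stress tensor,
\begin{align}
e&=|\nabla u|^2+n\rho+\frac{n^2+|v|^2}{2}
=|\nabla u|^2-\frac{\rho^2}{2}+\frac{(n+\rho)^2+|v|^2}{2},
\label{eq:e}\\
S&=2\RE(\nabla\bar u\otimes\nabla u)+v\otimes v
+\left(\frac{n^2-|v|^2}{2}+n\rho\right)I .\notag
\end{align}
The quantities $\rho,J,p,e,S$ define continuous maps from $\H$ to
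$L^1(\R^3)$, and we have the pointwise bound
\begin{equation}\label{eq:pointwise}
\rho+|J|+|p|+|e|+|S|\le Cg .
\end{equation}

\begin{lemma}\label{lem:laws}
Let $U\in C([0,T];\H)$ solve \eqref{eq:Z}, and let
$\varphi\in C_c^\infty(\R^3)$. Then $\int\varphi\rho$ and
$\int\varphi p$ are $C^1$ functions of time, with
\[
\frac{d}{dt}\int\varphi\rho=\int\nabla\varphi\cdot J,\qquad
\frac{d}{dt}\int\varphi p=\int S\nabla\varphi
-\frac12\int\rho\,\nabla\Delta\varphi .
\]
\end{lemma}

\begin{proof}
For a smooth solution, the first equation in \eqref{eq:Z} gives
$\d_t\rho+\diver J=0$ and
\[
\frac12\d_tJ+2\diver\RE(\nabla\bar u\otimes\nabla u)
=\frac12\nabla\Delta\rho-\rho\nabla n .
\]
Since $\curl v=0$, we have
$v\diver v=\diver(v\otimes v)-\frac12\nabla|v|^2$. The other two
equations then give
\[
\d_t(nv)+\diver(v\otimes v)+\frac12\nabla\left(n^2-|v|^2\right)
=-n\nabla\rho .
\]
Adding these identities, we get
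$\d_tp+\diver S=\frac12\nabla\Delta\rho$. This proves the lemma for
smooth solutions. In the general case, we integrate in time and use
the approximation from Proposition~\ref{prop:Cauchy}.
\end{proof}

\begin{lemma}[Transverse stress]\label{lem:stress}
Let $A$ be a real symmetric matrix, with $A\ge0$ and trace one. Set
$\beta_A=\nabla\bar u\cdot A\nabla u$. Then, pointwise,
\[
(I-A):S\le2(e-\beta_A),\qquad e-\beta_A\ge-\frac{\rho^2}{2}.
\]
\end{lemma}

\begin{proof}
The trace of $I-A$ equals two, so
\begin{align*}
(I-A):S&=2|\nabla u|^2-2\beta_A+|v|^2-v\cdot Av+n^2-|v|^2+2n\rho\\
&=2e-2\beta_A-|v|^2-v\cdot Av .
\end{align*}
This gives the first inequality. The second one follows from
\eqref{eq:e}, since $\beta_A\le|\nabla u|^2$.
\end{proof}

\section{Concentration outside the potential well}\label{sec:well}

Throughout this section, $M>0$ is fixed, and we set
\[
E_*=\frac{M_Q^2}{M},\qquad
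E_0(f)=\|\nabla f\|_{L^2}^2-\frac12\|f\|_{L^4}^4 .
\]
By \eqref{eq:e}, $E_0(u)\le E$ for all $U\in\H$. Condition
\eqref{eq:outer} reads $E<E_*$ and $\|\nabla u_0\|_{L^2}^2>3E_*$.

\subsection{The potential well}

Recall the sharp Gagliardo--Nirenberg inequality \cite{We83},
\begin{equation}\label{eq:GN}
\|f\|_{L^4}^4\le\frac{4}{3\sqrt3\,M_Q}\,
\|f\|_{L^2}\|\nabla f\|_{L^2}^3,\quad\forall f\in H^1(\R^3).
\end{equation}
It has the following standard consequence.

\begin{lemma}\label{lem:invariance}
Let $U$ be a solution with mass $M$ and energy $E<E_*$. Then
$\|\nabla u(t)\|_{L^2}^2-3E_*$ never vanishes, and so has a constant
sign. If $E<0$, this sign is positive.
\end{lemma}

\begin{proof}
Define $s(t)>0$ by $\|\nabla u(t)\|_{L^2}^2=3E_*s(t)^2$. By
\eqref{eq:GN},
\[
E\ge E_0(u(t))\ge E_*\left(3s(t)^2-2s(t)^3\right).
\]
Hence the continuous function $s$ never equals $1$, and $s>3/2$ if
$E<0$.
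\end{proof}

\subsection{An anisotropic inequality}

The next lemma shows that a single directional derivative is enough to
detect the outside of the well.

\begin{lemma}\label{lem:aniso}
Let $f\in H^1(\R^3)$ with $\|f\|_{L^2}^2\le M$. If
$\|\omega\cdot\nabla f\|_{L^2}^2\le E_*$ for some unit vector
$\omega$, then
\[
E_0(f)\ge\min\left(E_*,\frac14\|f\|_{L^4}^4\right).
\]
\end{lemma}

\begin{proof}
We may assume that $f\ne0$, and that $\omega\cdot\nabla=\d_x$ in
coordinates $(x,y)\in\R\times\R^2$. Apply \eqref{eq:GN} to
$f(\lambda x,y)$, where
$2\lambda^2\|\d_xf\|_{L^2}^2=\|\nabla_yf\|_{L^2}^2$. This gives
\[
\|f\|_{L^4}^4\le\frac{2}{M_Q}\|f\|_{L^2}\|\d_xf\|_{L^2}
\|\nabla_yf\|_{L^2}^2 .
\]
Write $\|\d_xf\|_{L^2}^2=\tau^2E_*$, with $0<\tau\le1$. Since
$ME_*=M_Q^2$, we infer $\|f\|_{L^4}^4\le2\tau\|\nabla_yf\|_{L^2}^2$.
Therefore,
\begin{align*}
E_0(f)&\ge\tau^2E_*+\left(\frac2\tau-2\right)\frac14\|f\|_{L^4}^4\\
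&\ge\left(\tau^2+\frac2\tau-2\right)
\min\left(E_*,\frac14\|f\|_{L^4}^4\right),
\end{align*}
where we have used $2/\tau-2\ge0$. Finally, $\tau^2+2/\tau\ge3$ by the
inequality of arithmetic and geometric means.
\end{proof}

\subsection{Localization}

\begin{lemma}\label{lem:concentration}
Let $U\in\H$ have mass $M$ and energy $E$, and assume that
\[
\kappa:=E_*-E>0,\qquad\|\nabla u\|_{L^2}^2>3E_*,\qquad
\int_{\R^3}g\le\Lambda .
\]
Then $D_r(u)\ge E+\kappa/2$ for all $r\ge24\Lambda/\kappa$.
\end{lemma}

\begin{proof}
Set $\eta=12\Lambda/r$, so $\eta\le\kappa/2$. Partition $\R^3$ into a
grid of cubes $(K_j)_{j\in\Z^3}$ of side $r$. Let $\Gamma$ be the set
of points at distance at most $1$ from a face of the grid. A given
point belongs to $\Gamma$ for a proportion at most $6/r$ of the
translates of the grid. So we can choose the grid in such a way that
\[
\int_\Gamma g\le\frac{6\Lambda}{r}=\frac\eta2 .
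\]
Define $u_j(z)=\min\left(1,\dist(z,\R^3\setminus K_j)\right)u(z)$. Then
$|u_j|\le|u|$, $u_j$ vanishes outside $K_j$, $u_j=u$ on
$K_j\setminus\Gamma$, and $|\nabla u_j|^2\le2g$ on $K_j\cap\Gamma$.
Consequently,
\begin{equation}\label{eq:sums}
\sum_j\|\nabla u_j\|_{L^2}^2\le\|\nabla u\|_{L^2}^2+\eta,\qquad
\sum_j\|u_j\|_{L^4}^4\ge\|u\|_{L^4}^4-\eta .
\end{equation}
Moreover, each $K_j$ is contained in a ball of radius $r$, so
\[
\min_{|\omega|=1}\|\omega\cdot\nabla u_j\|_{L^2}^2\le D_r(u)+\eta,
\quad\forall j\in\Z^3 .
\]

Suppose that $D_r(u)<E+\kappa/2$. Then $D_r(u)+\eta\le E_*$, and
Lemma~\ref{lem:aniso} applies to every $u_j$. We sum over $j$, and use
\eqref{eq:sums} and the subadditivity of $q\mapsto\min(E_*,q)$ on
$[0,\infty)$:
\[
E+\frac32\eta\ge\sum_jE_0(u_j)\ge
\min\left(E_*,\frac14\|u\|_{L^4}^4-\frac\eta4\right).
\]
On the other hand,
\[
\|u\|_{L^4}^4\ge2\left(\|\nabla u\|_{L^2}^2-E\right)>4E_* .
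\]
Thus $E+\frac32\eta\ge E_*-\frac14\eta$, that is,
$\kappa\le\frac74\eta\le\frac78\kappa$. This is a contradiction.
\end{proof}

\section{Anisotropic Morawetz estimates}\label{sec:morawetz}

This section is devoted to the proof of
Proposition~\ref{prop:morawetz}. Set
\begin{equation}\label{eq:param}
\eps=\frac{\Lambda^{5/3}}{(\log T)^{1/6}},\qquad
\mu=\frac{\eps^2}{\Lambda^3},\qquad\delta=\frac{\eps^3}{\Lambda^4}.
\end{equation}
By assumption, $\eps\le1$, so $0<\delta\le\mu\le1$. We fix a length
$L\in[T^{1/3},T^{2/3}]$, over which we will average at the end. Note
that $L\ge1$.

\subsection{The functional}

Fix once and for all $\chi\in C_c^\infty(\R^3)$, supported in the unit
ball, with $\chi\ge0$ and $\int\chi=1$. For $a\in\R^3$, we denote by
$\Omega_a$ the ball of center $a$ and radius $L$, and we set
\[
\chi_a(z)=\chi\left(\frac{z-a}{L}\right),\qquad
[f]_a=\int_{\R^3}\chi_af .
\]
For $f\in L^1(\R^3)$, Fubini's theorem gives
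\begin{equation}\label{eq:partition}
\int_{\R^3}[f]_a\,\frac{da}{L^3}=\int_{\R^3}f .
\end{equation}
The mass and the momentum in the window $\Omega_a$ are
$m_a=[\rho]_a$ and $P_a=[p]_a$. We also need the matrix
\[
V_a=\iint\chi_a(z)\chi_a(z')\,\rho(z')\,(z-z')\otimes p(z)\,dz\,dz' .
\]

The projection onto the direction of $P_a$ is singular at $P_a=0$, so
we regularize it. For $\xi\in\R^3$, let
\[
A(\xi)=\frac{\xi\otimes\xi+\frac13\delta^2I}{|\xi|^2+\delta^2}.
\]
This matrix is symmetric and nonnegative, with trace one. It is a
function of $\xi/\delta$ with bounded gradient, and
\begin{equation}\label{eq:A}
|\nabla A(\xi)|\le\frac C\delta,\qquad
|(I-A(\xi))\xi|=\frac{2\delta^2|\xi|}{3(|\xi|^2+\delta^2)}
\le\frac\delta3 .
\end{equation}
The Morawetz action is defined by
\[
\mathcal M_L(t)=\int_{\R^3}\Phi_a(t):V_a(t)\,\frac{da}{L^3},
\qquad\text{where}\quad\Phi_a=\frac{I-A(P_a)}{m_a+\mu}.
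\]
When $|P_a|\gg\delta$, the matrix $I-A(P_a)$ is close to the projection
onto the plane orthogonal to $P_a$. In that case, $\Phi_a:V_a$ is
essentially the functional in \eqref{eq:formal} for the window
$\Omega_a$, divided by $m_a+\mu$. Since $|V_a|\le2Lm_a[\,|p|\,]_a$, we
deduce from \eqref{eq:pointwise} and \eqref{eq:partition} that
\begin{equation}\label{eq:bound}
|\mathcal M_L(t)|\le CL\Lambda,\quad\forall t\in[0,T].
\end{equation}

The error terms will be controlled by
\[
g_a=\int_{\Omega_a}g\le\Lambda,\qquad
N_a=\iint_{\Omega_a\times\Omega_a}\frac{|z-z'|}{L}\,g(z)g(z')\,dz\,dz' .
\]

\subsection{Evolution in one window}

\begin{lemma}\label{lem:window}
Let $\beta_a=\nabla\bar u\cdot A(P_a)\nabla u$. For all $a\in\R^3$,
$\Phi_a:V_a$ is a $C^1$ function of time, and
\[
\frac{d}{dt}(\Phi_a:V_a)\le2[e]_a-2[\beta_a]_a
+C\frac{\eps}{\Lambda}\,g_a+C\frac{\Lambda^8}{\eps^5}\,N_a .
\]
\end{lemma}

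\begin{proof}
Since $V_a=m_a[z\otimes p]_a-[z\rho]_a\otimes P_a$,
Lemma~\ref{lem:laws} shows that $m_a$, $P_a$ and $V_a$ are of class
$C^1$. With $F_k(z,z')=\chi_a(z)\chi_a(z')(z_k-z_k')$, it gives
\begin{align*}
\frac{d}{dt}(V_a)_{kl}
={}&\sum_j\iint\d_{z_j}F_k\,\rho(z')S_{jl}(z)
+\sum_j\iint\d_{z_j'}F_k\,J_j(z')p_l(z)\\
&-\frac12\iint\d_{z_l}\Delta_zF_k\,\rho(z')\rho(z).
\end{align*}
Consider the first two terms. When the derivative falls on $z_k-z_k'$,
we obtain the entries of $m_a[S]_a-[J]_a\otimes P_a$. When it falls on
a cut-off, the result is at most $CN_a$, by \eqref{eq:pointwise}. In
the third term, $|\d_{z_l}\Delta_zF_k|\le CL^{-2}$. Hence
\[
\frac{dV_a}{dt}=m_a[S]_a-[J]_a\otimes P_a+\mathcal R_a,\qquad
|\mathcal R_a|\le CN_a+\frac{C\Lambda}{L^2}\,g_a .
\]
Setting $\theta_a=m_a/(m_a+\mu)\in[0,1]$, we infer
\begin{multline}\label{eq:four}
\frac{d}{dt}(\Phi_a:V_a)=\theta_a\,(I-A(P_a)):[S]_a
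-\frac{[J]_a\cdot(I-A(P_a))P_a}{m_a+\mu}\\
+\Phi_a:\mathcal R_a+\frac{d\Phi_a}{dt}:V_a .
\end{multline}
We estimate these four terms in turn.

\smallbreak
\noindent\emph{The stress.} By the two inequalities of
Lemma~\ref{lem:stress},
\[
\theta_a\,(I-A(P_a)):[S]_a\le2\theta_a[e-\beta_a]_a
\le2[e-\beta_a]_a+(1-\theta_a)[\rho^2]_a .
\]
The Sobolev embedding $H^1\subset L^6$ holds on balls of radius
$L\ge1$ with a uniform constant. Together with the Cauchy--Schwarz
inequality, it yields
\[
[\rho^2]_a\le m_a^{1/2}[\rho^3]_a^{1/2}\le Cm_a^{1/2}g_a^{3/2}.
\]
Since $(1-\theta_a)m_a^{1/2}=\mu m_a^{1/2}/(m_a+\mu)\le\mu^{1/2}$, we
conclude that
\[
(1-\theta_a)[\rho^2]_a\le C(\mu\Lambda)^{1/2}g_a
=C\frac\eps\Lambda\,g_a .
\]

\smallbreak
\noindent\emph{The drift.} This is the term for which the weight was
designed. By \eqref{eq:A},
\[
\frac{\left|[J]_a\cdot(I-A(P_a))P_a\right|}{m_a+\mu}
\le C\frac\delta\mu\,g_a=C\frac\eps\Lambda\,g_a .
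\]

\smallbreak
\noindent\emph{The remainder.} We have $|\Phi_a|\le C/\mu$. By
\eqref{eq:param}, $\Lambda^5=\eps^3(\log T)^{1/2}$, so
\[
\frac{\Lambda}{\mu L^2}=\frac\eps\Lambda\,\frac{(\log T)^{1/2}}{L^2}
\le\frac\eps\Lambda ,
\]
because $L^2\ge T^{2/3}$. Thus
\[
|\Phi_a:\mathcal R_a|\le\frac C\mu\,N_a+C\frac\eps\Lambda\,g_a .
\]

\smallbreak
\noindent\emph{The variation of the weight.} Lemma~\ref{lem:laws},
\eqref{eq:pointwise} and $L\ge1$ give
\[
\left|\frac{dm_a}{dt}\right|+\left|\frac{dP_a}{dt}\right|
\le\frac{C\Lambda}{L}.
\]
In view of \eqref{eq:A} and $\delta\le\mu$, it follows that
$|d\Phi_a/dt|\le C\Lambda/(\mu\delta L)$. On the other hand,
$|V_a|\le CLN_a$. Therefore,
\[
\left|\frac{d\Phi_a}{dt}:V_a\right|\le\frac{C\Lambda}{\mu\delta}\,N_a .
\]

\smallbreak
Finally, $1/\mu\le\Lambda/(\mu\delta)=\Lambda^8/\eps^5$, and the lemma
follows from \eqref{eq:four}.
\end{proof}

\subsection{Summing over the windows}

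We now integrate with respect to $da/L^3$. By \eqref{eq:partition}, the
term $[e]_a$ contributes exactly $E$. For the error terms, we have
\[
\int g_a\,\frac{da}{L^3}\le C\Lambda,\qquad
\int N_a\,\frac{da}{L^3}\le C\mathcal N_L,
\]
where
\[
\mathcal N_L(t)=\iint_{|z-z'|\le2L}\frac{|z-z'|}{L}\,
g(t,z)g(t,z')\,dz\,dz' .
\]

It remains to bound the contribution of $\beta_a$ from below. Recall
that $r=T^{1/6}$. Fix $t\in[0,T]$ and $z_0\in\R^3$, and let
\[
d=\min_{|\omega|=1}\int_{|z-z_0|<r}|\omega\cdot\nabla u|^2\le\Lambda .
\]
By the spectral theorem, $A(P_a)$ is a convex combination of matrices
$\omega\otimes\omega$ with $|\omega|=1$. Hence
$\int_{|z-z_0|<r}\beta_a\ge d$ for every $a$. For $|z-z_0|<r$, we also
have $\chi_a(z)\ge\chi_a(z_0)-Cr/L$. Since $\chi_a$ and $\beta_a$ are
nonnegative, this gives
\[
\int[\beta_a]_a\,\frac{da}{L^3}\ge
d\int_{|a-z_0|<L}\left(\chi_a(z_0)-C\frac rL\right)\frac{da}{L^3}
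\ge d-C\Lambda\frac rL .
\]
Now $\Lambda r/L\le\Lambda T^{-1/6}\le\eps$. Taking the supremum over
$z_0$, we obtain
\[
\int[\beta_a]_a\,\frac{da}{L^3}\ge D_r(u(t))-C\eps .
\]

Integrate the inequality of Lemma~\ref{lem:window} first over $[0,T]$,
and then in $a$. The right hand side is absolutely integrable in
$(t,a)$, so Fubini's theorem applies, and
\[
\mathcal M_L(T)-\mathcal M_L(0)\le\int_0^T\left(2E-2D_r(u(t))+C\eps
+C\frac{\Lambda^8}{\eps^5}\,\mathcal N_L(t)\right)dt .
\]
We divide by $2T$, and use \eqref{eq:bound} with
$L\Lambda/T\le\Lambda T^{-1/3}\le\eps$:
\begin{equation}\label{eq:oneL}
\frac1T\int_0^TD_r(u(t))\,dt\le E+C\eps
+C\frac{\Lambda^8}{\eps^5}\,\frac1T\int_0^T\mathcal N_L(t)\,dt .
\end{equation}

\subsection{Averaging over the scales}

For $\ell>0$, we have $\int_{\ell/2}^\infty\ell L^{-2}\,dL=2$.
Consequently,
\[
\int_0^\infty\mathcal N_L(t)\,\frac{dL}{L}
=2\left(\int_{\R^3}g(t,z)\,dz\right)^2\le2\Lambda^2,
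\quad\forall t\in[0,T].
\]
The interval $[T^{1/3},T^{2/3}]$ has mass $\frac13\log T$ for the
measure $dL/L$. Averaging \eqref{eq:oneL} over this interval, we find
\[
\frac1T\int_0^TD_r(u(t))\,dt\le E+C\eps
+C\frac{\Lambda^{10}}{\eps^5\log T}.
\]
By \eqref{eq:param}, the last fraction equals $\eps$. This proves
Proposition~\ref{prop:morawetz}.\qed

\section{Collapse}\label{sec:collapse}

We first note that $\|\nabla u\|_{L^2}$ controls the whole solution.
By \eqref{eq:e},
\[
\|n+\rho\|_{L^2}^2+\|v\|_{L^2}^2\le2E+\|u\|_{L^4}^4 .
\]
Together with \eqref{eq:GN}, this yields
\begin{equation}\label{eq:size}
\|U\|_\H^2\le C\int_{\R^3}g\le
C\left(M+|E|+\|\nabla u\|_{L^2}^2
+M^{1/2}\|\nabla u\|_{L^2}^3\right).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
If $E<0$, then $u_0\ne0$, and Lemma~\ref{lem:invariance} shows that
\eqref{eq:outer} holds. So we assume \eqref{eq:outer}, and set
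$\kappa=E_*-E>0$. By the same lemma,
\begin{equation}\label{eq:stay}
\|\nabla u(t)\|_{L^2}^2>3E_*,\quad\forall t\in(-T_-,T_+).
\end{equation}

If $T_+<\infty$, then $\|\nabla u(t)\|_{L^2}\to\infty$ as $t\to T_+$,
by Proposition~\ref{prop:Cauchy} and \eqref{eq:size}.

Suppose now that $T_+=\infty$. Let $T\ge1$, and set
\[
\Lambda=\max\left(1,\sup_{0\le t\le T}\int_{\R^3}g(t,z)\,dz\right).
\]
We claim that
\begin{equation}\label{eq:claim}
\log T\le C\left(1+\kappa^{-6}\right)\Lambda^{10}.
\end{equation}
This is clear if $\log T<\Lambda^{10}$. It is also clear if
$T^{1/6}<24\Lambda/\kappa$, since $\log T\le T$. In the remaining
case, Lemma~\ref{lem:concentration} applies at every $t\in[0,T]$ with
$r=T^{1/6}$, and Proposition~\ref{prop:morawetz} applies as well.
Hence
\[
E+\frac\kappa2\le\frac1T\int_0^TD_r(u(t))\,dt
\le E+C\frac{\Lambda^{5/3}}{(\log T)^{1/6}},
\]
and \eqref{eq:claim} follows.

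By \eqref{eq:size} and \eqref{eq:stay},
\[
\Lambda\le C(M,E)\sup_{0\le t\le T}\|\nabla u(t)\|_{L^2}^3 .
\]
Since $\kappa$ depends only on $M$ and $E$, \eqref{eq:claim} gives the
announced lower bound. For negative times, we apply this result to
$(\bar u,n,-v)(-t)$, which also solves \eqref{eq:Z} and satisfies
\eqref{eq:outer}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:dichotomy}]
If $u_0=0$, then $u\equiv0$, and the solution is global and bounded.
Otherwise, Lemma~\ref{lem:invariance} leaves two possibilities. If
$\|\nabla u_0\|_{L^2}^2<3E_*$, this inequality persists, so the
solution is bounded by \eqref{eq:size}, and global by
Proposition~\ref{prop:Cauchy}. If $\|\nabla u_0\|_{L^2}^2>3E_*$, the
solution is unbounded by Theorem~\ref{theo:main}.
\end{proof}

\begin{remark}[Speed of sound]
With an ion sound speed $\alpha>0$, the last two equations in
\eqref{eq:Z} become
\[
\d_tn+\alpha\diver v=0,\qquad\d_tv+\alpha\nabla(n+|u|^2)=0 .
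\]
Lemma~\ref{lem:laws} remains true with $p=\frac12J+\alpha^{-1}nv$, and
$e$ and $S$ are unchanged. So all our results hold for every
$\alpha>0$. The parameter $\alpha$ enters the estimates only through
\eqref{eq:pointwise}, hence the constants are uniform for
$\alpha\ge1$.
\end{remark}

\end{document}
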